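# Approximate Subtrajectory Clustering under Fréchet Distance in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the subtrajectory cluster problem under the continuous Fréchet distance. Given a polygonal curve of $n$ vertices in $\mathbb{R}^d$, the task is to find $m$ non-overlapping subcurves that are within distance $\delta$ of one of them, the reference, whose length is at least $\ell$. The exact problem has no strongly subcubic algorithm unless the Strong Exponential Time Hypothesis (SETH) fails. We give a deterministic algorithm that relaxes $\delta$ to $(1+\varepsilon)\delta$ and runs in $O(\frac{n^2}{\varepsilon}\log\frac n\varepsilon)$ time on arbitrary curves. On $c$-packed curves it runs in $O(\frac{cn}{\varepsilon}\log\frac n\varepsilon)$ time, improving the previous bound of $O(\frac{c^2n}{\varepsilon^2}\log\frac c\varepsilon\log\frac n\varepsilon)$. The parameters $m$ and $\ell$ are not relaxed, and the bounds do not depend on the edge lengths. For small fixed $\varepsilon$, the exponents of $n$ and $c$ are optimal under SETH. The dimension $d$ is treated as a constant.

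## 1 Introduction

A moving object often travels along nearly the same route many times. Detecting such a route is the *subtrajectory cluster* problem of Buchin et al. [5]. It has been applied to map construction [4] and sports analysis [12].

Similarity is measured by the *Fréchet distance* [2]. A *matching* of two curves is a pair of continuous monotone traversals, one for each curve, over a common time interval. Its cost is the largest Euclidean distance between the two positions at the same time. The Fréchet distance $d_F$ is the minimum cost of a matching.

Let $\tau:[0,L]\to\mathbb{R}^d$ be a polygonal curve of $n$ vertices, parameterized by arc length. An *$(m,\ell,\delta)$-cluster* consists of $m$ subcurves whose parameter intervals have positive lengths and pairwise share at most one point. One of them, the *reference*, has length at least $\ell$ and is within Fréchet distance $\delta$ of each of the others. The subcurves may start and end in the interior of edges. For $\kappa\ge1$, a *$\kappa$-approximation algorithm* either reports an $(m,\ell,\kappa\delta)$-cluster or correctly reports that no $(m,\ell,\delta)$-cluster exists.

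Buchin et al. [5] gave an exact algorithm, which takes $O(n^5)$ time according to the analysis in [13]. Gudmundsson and Wong [13] improved this to $O(n^3\log^2n)$, and proved that no $O(n^{3-\eta})$-time algorithm exists for any $\eta>0$ unless SETH fails. They also obtained $O(n^2\log^2n)$ time when the reference must start and end at vertices, and $O(n^2\log n)$ time under the discrete Fréchet distance. The discrete problem is studied further in [15].

Gudmundsson et al. [11] got around the cubic bound by combining approximation with an input assumption. A curve is *$c$-packed* if its length inside any ball of radius $\rho$ is at most $c\rho$ [9]. Their $(1+\varepsilon)$-approximation takes $O(\frac{c^2n}{\varepsilon^2}\log\frac c\varepsilon\log\frac n\varepsilon)$ time, which is again cubic when $c=\Theta(n)$. They also observed that approximation needs essentially quadratic time under SETH. To our knowledge, no strongly subcubic $(1+\varepsilon)$-approximation was known for arbitrary curves. Algorithms that cover a curve by many clusters, such as [8], solve a different problem. Table 1 lists the bounds.

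| Input | Ratio | Running time | Source |
|---|---|---|---|
| arbitrary | exact | $O(n^5)$ | [5] |
| arbitrary | exact | $O(n^3\log^2 n)$ | [13] |
| arbitrary | $1+\varepsilon$ | $O(\frac{n^2}{\varepsilon}\log\frac n\varepsilon)$ | Theorem 8 |
| $c$-packed | $1+\varepsilon$ | $O(\frac{c^2n}{\varepsilon^2}\log\frac c\varepsilon\log\frac n\varepsilon)$ | [11] |
| $c$-packed | $1+\varepsilon$ | $O(\frac{cn}{\varepsilon}\log\frac n\varepsilon)$ | Theorem 8 |

*Table 1. Subtrajectory cluster algorithms under the continuous Fréchet distance.*

We show that approximation alone removes the cubic barrier. Our $(1+\varepsilon)$-approximation takes $O(\frac{cn}{\varepsilon}\log\frac n\varepsilon)$ time and need not know $c$. Every curve is $2n$-packed, so we may assume $c\le 2n$, and the time is $O(\frac{n^2}{\varepsilon}\log\frac n\varepsilon)$ in the worst case. The algorithm also maximizes $m$ at no extra cost. Theorem 9 gives lower bounds that match in $n$ and $c$.

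The algorithm rests on two ideas. First, we discretize only the points that are matched to vertices of the reference, and let the reference itself slide continuously. Second, we encode the greedy selection of subcurves as a path in a tree. Each pointer of this tree changes only $O(1)$ times while the two ends of the reference stay on fixed edges. Section 2 develops these ideas, Sections 3 and 4 supply two subroutines, and Section 5 gives the lower bounds.

Several tools come from earlier work. The greedy selection is from [5]. Dynamic trees are used for this problem in [13], and dynamic interval scheduling is studied in [10]. Simplification that retains the original lengths appears in [11]. Keeping only the grid elements near input vertices, so as to avoid a dependence on edge lengths, is a device used by Cheng and Huang [7] for nearest neighbor search.

We work in the real RAM model with the floor function, the usual operations for building compressed quadtrees [14], and roots of polynomials of constant degree. We write $\tau[a,b]$ for the subcurve with parameter interval $[a,b]$. We assume that $m\ge2$, $\delta>0$, $0<\ell<L$, and $\varepsilon\in(0,1]$. We also assume that $L>\delta$, as otherwise any two subcurves are within distance $\delta$.

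## 2 $(1+\varepsilon)$-approximate clusters

We consider references of length exactly $\ell$. Throughout, $s\in[0,L-\ell]$ is the start of the reference, and $t$ stands for $s+\ell$.

A *chain* of size $k$ for $s$ is a sequence of intervals $[a_1,b_1],\dots,[a_k,b_k]$ with
$$t\le a_1\le b_1\le a_2\le\dots\le a_k\le b_k\le L .$$
It is a *$\rho$-chain* if $d_F(\tau[s,t],\tau[a_i,b_i])\le\rho$ for all $i$. Let $M_\rho(s)$ be the supremum of the sizes of $\rho$-chains for $s$. For now an interval may be a single point. Such an interval can be repeated, which makes $M_\rho(s)$ infinite.

Our plan is to compute a step function that lies between $M_\delta$ and $M_{(1+\varepsilon)\delta}$ at every $s$. Doing the same for the reversed curve accounts for the subcurves before the reference.

There are two obstacles. Because edges may be long, sampling $s$ at intervals of $\varepsilon\delta$ gives a number of samples that is not bounded in terms of $n$ and $\varepsilon$. Moreover, a small change of $s$ can alter the entire greedy chain, so we cannot afford to maintain the chain explicitly.

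### 2.1 Discretization

Let $h=L/\lceil 6L/(\varepsilon\delta)\rceil$, so $\varepsilon\delta/12\le h\le\varepsilon\delta/6$. The *grid* is $\Gamma=\{0,h,2h,\dots,L\}$. It is never built explicitly. For $y\in[0,L]$, let $\bar y$ be the smallest grid point that is at least $y$.

Round the parameter of every vertex of $\tau$ both down and up to the grid. Let $0=x_1<\dots<x_N=L$ be the resulting points, so $N\le2n$. Let $\sigma:[0,L]\to\mathbb{R}^d$ agree with $\tau$ at every $x_i$ and be affine on every $e_i=[x_i,x_{i+1}]$. From now on, *vertices* and *edges* refer to the points $x_i$ and the intervals $e_i$.

The curve $\sigma$ is 1-Lipschitz. On each edge, either $\sigma$ equals $\tau$ or the edge has length $h$. Hence $\|\sigma(y)-\tau(y)\|\le h$ for all $y$.

Let $r=\delta+3h$, and define the *free space*
$$F=\{(x,y)\in[0,L]^2:\|\sigma(x)-\sigma(y)\|\le r\}.$$
We call $y$ the *height* of $(x,y)$. Each set $F\cap(e_i\times e_k)$ is convex, and so is each set $\{x\in e_i:(x,y)\in F\}$. We write $(x,y)\to(x',y')$ if $F$ contains a path from $(x,y)$ to $(x',y')$ that is non-decreasing in both coordinates. Such a path is called *monotone*. It exists if and only if $d_F(\sigma[x,x'],\sigma[y,y'])\le r$ [2].

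**Lemma 1.** *If $d_F(\tau[x,x'],\tau[y,y'])\le\delta$, then $(x,\bar y)\to(x',\bar y')$. If $(x,y)\to(x',y')$, then $d_F(\tau[x,x'],\tau[y,y'])\le\delta+5h$.*

*Proof.* Exchanging $\tau$ and $\sigma$ moves each of the two subcurves by at most $h$. Interpolating the parameters linearly shows that $d_F(\sigma[y,y'],\sigma[\bar y,\bar y'])\le h$. Both claims follow from the triangle inequality. ∎

**Lemma 2.** *Suppose that $x$ and $x'$ lie on one edge, $(x,y)\to(x',y')$, and $z\in[y,y']$. If $(x,z)\in F$, then $(x,z)\to(x',y')$. If $(x',z)\in F$, then $(x,y)\to(x',z)$.*

*Proof.* The path contains a point at height $z$. By convexity, the horizontal segment joining this point to $(x,z)$, respectively $(x',z)$, lies in $F$. ∎

The points $x_i$ and $x_i-\ell$ cut $[0,L-\ell]$ into $O(n)$ closed intervals, which we call *ranges*. As $s$ varies over a range $J$, the point $s$ stays on one edge $e_i$, and $t$ stays on one edge $e_j$ with $j\ge i$. A *piece* is an edge, a range $J$, or a shifted range $J+\ell$. Two pieces are *near* if their images under $\sigma$ are within distance $r$. Define
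$$Z_i=\{y\in\Gamma:(x_i,y)\in F\}.$$

The next result is proved in Appendix A.

**Lemma 3.** *Each $Z_i$ has $O(c/\varepsilon)$ elements. There are $O(cn/\varepsilon)$ near pairs of pieces, and they can be listed in $O(cn/\varepsilon+n\log n)$ time.*

Let $N_J$ be $c/\varepsilon$ plus the number of edges near $J$ or $J+\ell$. By Lemma 3, $\sum_JN_J=O(cn/\varepsilon)$. We will process each range $J$ in $O(N_J\log\frac n\varepsilon)$ time.

### 2.2 Reachability information

Define
$$R_i=\{(u,w)\in Z_i\times Z_{i+1}:(x_i,u)\to(x_{i+1},w)\}.$$
For $i\le j$, let $R_{i,j}\subseteq Z_i\times Z_j$ be the composition of $R_i,\dots,R_{j-1}$, with $R_{i,i}$ the identity.

For a relation $R$, write $R(u)=\{w:(u,w)\in R\}$ and $\operatorname{im}R=\bigcup_uR(u)$. When $R(u)\ne\emptyset$, let $\mathrm{lo}(u)$ and $\mathrm{hi}(u)$ be its minimum and maximum. The *description* of $R$ consists of $\mathrm{lo}$, $\mathrm{hi}$, and $\operatorname{im}R$.

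We also record how far a path can be extended within one edge.

- For $w\in Z_i$, $\mathrm{fwd}_i(w)$ is the largest $x\in e_i$ such that $(x_i,w)\to(x,b)$ for some $b$.
- For $u\in Z_{i+1}$, $\mathrm{bwd}_i(u)$ is the smallest $x\in e_i$ such that $(x,a)\to(x_{i+1},u)$ for some $a$.

By taking subpaths, every $x\in[x_i,\mathrm{fwd}_i(w)]$ has the first property, and every $x\in[\mathrm{bwd}_i(u),x_{i+1}]$ has the second. The following result is proved in Section 4.

**Lemma 4.** *For every relation $R=R_{i,j}$, the function $\mathrm{lo}$ is non-decreasing, and $R(u)=\operatorname{im}R\cap[\mathrm{lo}(u),\mathrm{hi}(u)]$ whenever $R(u)\neq\emptyset$. In $O(\frac{cn}\varepsilon\log\frac n\varepsilon)$ time, we can compute all $Z_i$, $\mathrm{fwd}_i$, and $\mathrm{bwd}_i$, and build a structure of size $O(cn/\varepsilon)$ for the following queries.*

1. *Given $i\le j$, return the description of $R_{i,j}$ in $O(\frac c\varepsilon\log n)$ time.*
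2. *Given $i$ and endpoints $y\le y'$ of edges near $e_i$, decide in $O(\log\frac n\varepsilon)$ time whether $F\cap(e_i\times[y,y'])$ contains a monotone path from height $y$ to height $y'$.*

### 2.3 Sweeping a range

Fix a range $J$ with $s\in e_i$ and $t\in e_j$, and suppose that $i<j$. Let $p=x_{i+1}$, $q=x_j$, $U=Z_{i+1}$, $W=Z_j$, and $R=R_{i+1,j}$. None of these depends on $s$.

A *candidate* for $s$ is a tuple $(a,u,w,b)$ such that
$$a\ge t,\qquad (s,a)\to(p,u),\qquad (u,w)\in R,\qquad (q,w)\to(t,b).$$
Its interval is $[a,b]$, and it satisfies $(s,a)\to(t,b)$. Let $g(s)$ be the supremum of the sizes of chains formed by intervals of candidates.

We call $w\in W$ *live* if $w\in\operatorname{im}R$ and $\mathrm{fwd}_j(w)\ge t$. We call $u\in U$ *live* if $\mathrm{bwd}_i(u)\le s$ and $R(u)$ contains a live element of $W$. The entries $u$ and $w$ of any candidate are live.

Each element of $U$ or $W$ is live for an interval of values of $s$. For $u\in U$, this interval is determined by $\mathrm{bwd}_i(u)$ and $\max_{w\in R(u)}\mathrm{fwd}_j(w)$. By Lemma 4, the latter is a range maximum over $\operatorname{im}R$. So all these intervals can be computed in $O(\frac c\varepsilon\log\frac n\varepsilon)$ time.

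For a fixed $s$, the *greedy procedure* starts with $y=t$ and repeats the following round until a step fails.

- Step 1: Find the smallest $a^*\ge y$ with $(s,a^*)\in F$.
- Step 2: Find the smallest live $u^*\in U$ with $u^*\ge a^*$.
- Step 3: Find the smallest live $w^*\in W$ with $w^*\ge\mathrm{lo}(u^*)$.
- Step 4: Find the smallest $b^*\ge w^*$ with $(t,b^*)\in F$, and set $y=b^*$.

**Lemma 5.** *Consider a round that starts with the value $y$. If step 1 or 2 fails, no candidate has $a\ge y$. Otherwise, steps 3 and 4 succeed, there is a candidate $(a,u^*,w^*,b^*)$ with $a\ge y$, and every candidate with $a\ge y$ has $b\ge b^*$. Consequently, $g(s)$ equals the number of successful rounds.*

*Proof.* Take any candidate $(a,u,w,b)$ with $a\ge y$. Then $a^*$ exists and $a^*\le a\le u$. Since $u$ is live, $u^*$ exists and $u^*\le u$. Since $w$ is live and $w\ge\mathrm{lo}(u)\ge\mathrm{lo}(u^*)$, we get $w^*\le w\le b$. Hence $b^*\le b$.

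Now suppose that steps 1 and 2 succeed. As $u^*$ is live, $(s,a')\to(p,u^*)$ for some $a'$. Let $a$ be the largest value at most $u^*$ with $(s,a)\in F$. Then $a\ge a^*\ge y$ and $a\ge a'$, so Lemma 2 gives $(s,a)\to(p,u^*)$.

The set $R(u^*)$ contains a live element, so $w^*$ exists and is at most $\mathrm{hi}(u^*)$. Since $w^*\in\operatorname{im}R$, Lemma 4 gives $(u^*,w^*)\in R$. As $w^*$ is live, $(q,w^*)\to(t,b')$ for some $b'$. Thus $b^*$ exists and lies in $[w^*,b']$, and Lemma 2 gives $(q,w^*)\to(t,b^*)$.

The rounds therefore produce a chain of candidates. By induction on $k$, its $k$-th interval exists and ends no later than the $k$-th interval of any other such chain of size at least $k$. ∎

We now encode the procedure for all $s\in J$ at once. Let $C$ consist of $0$, $L$, the elements of $U\cup W$, and the endpoints of the edges near $J$ or $J+\ell$. Then $|C|=O(N_J)$. For $z\in C\setminus\{L\}$, let $z^+$ be its successor in $C$. Define five conditions on $s\in J$.

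- $A(z)$: $z\ge t$ and $(s,z)\in F$.
- $A'(z)$: $(s,a)\in F$ for some $a\in[z,z^+]$ with $a\ge t$.
- $B(z)$: $(t,z)\in F$.
- $B'(z)$: $(t,b)\in F$ for some $b\in[z,z^+]$.
- $H(z)$: $(t,b)\in F$ and $(s,a)\in F$ for some $a,b\in[z,z^+]$ with $b\le a$.

For $z=L$, we declare $A'$, $B'$, and $H$ false.

Each condition holds on an interval of values of $s$, possibly empty. This is clear for $A$ and $B$. If $[z,z^+]$ is not contained in an edge, it is covered by edges that are near neither $J$ nor $J+\ell$, so the other three conditions never hold. Otherwise, $\sigma$ is affine on $J$, on $J+\ell$, and on $[z,z^+]$. Each condition then describes the projection onto the $s$-axis of a compact convex set in the variables $s,a,b$. That set is given by $O(1)$ inequalities of degree at most two, so the interval can be computed in $O(1)$ time.

Create a root, and a node $\langle k,z\rangle$ for each $k\in\{1,2,3,4\}$ and $z\in C$. Each node has one pointer, given by the first applicable rule below. For $z=L$, a node involving $z^+$ means the root.

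| Node | Pointer |
|---|---|
| $\langle1,z\rangle$ | $\langle2,z\rangle$ if $A(z)$; $\ \langle2,z^+\rangle$ if $A'(z)$; otherwise $\langle1,z^+\rangle$ |
| $\langle2,z\rangle$ | $\langle3,\mathrm{lo}(z)\rangle$ if $z$ is a live element of $U$; otherwise $\langle2,z^+\rangle$ |
| $\langle3,z\rangle$ | $\langle4,z\rangle$ if $z$ is a live element of $W$; otherwise $\langle3,z^+\rangle$ |
| $\langle4,z\rangle$ | $\langle1,z\rangle$ if $B(z)$; $\ \langle2,z^+\rangle$ if $H(z)$; $\ \langle1,z^+\rangle$ if $B'(z)$; otherwise $\langle4,z^+\rangle$ |

A pointer from $\langle2,z\rangle$ to $\langle3,\mathrm{lo}(z)\rangle$ has weight 1. All other pointers have weight 0.

**Lemma 6.** *If $i<j$, then $g$ is a step function on $J$ with $O(N_J)$ steps, and it can be computed in $O(N_J\log\frac n\varepsilon)$ time.*

*Proof.* Fix $s$. Call a point *admissible* for step 1 if it is a value $a\ge t$ with $(s,a)\in F$. The admissible points for steps 2 and 3 are the live elements of $U$ and $W$, respectively. Those for step 4 are the values $b$ with $(t,b)\in F$.

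We follow the pointers from $\langle1,0\rangle$ with this invariant: at $\langle k,z\rangle$, the greedy procedure is in step $k$, and the point it seeks is the smallest admissible point that is at least $z$. The invariant holds at the start, and the rules for $k=2,3$ clearly preserve it.

Consider $k=1$. If $A(z)$ holds, then $a^*=z$. If only $A'(z)$ holds, then $a^*\in(z,z^+]$. No element of $U$ lies strictly between $z$ and $z^+$, so step 2 may start at $z^+$. If neither holds, $[z,z^+]$ has no admissible point.

Consider $k=4$. If $B(z)$ holds, the next round starts with $y=z$. If $B'(z)$ fails, $[z,z^+]$ has no admissible point. In the remaining case, $b^*\in(z,z^+]$ and $b^*\geq t$. The next value of $a^*$ lies in $[b^*,z^+]$ exactly when $H(z)$ holds. So the next round continues with step 2 at $z^+$ if $H(z)$ holds, and with step 1 at $z^+$ otherwise.

By Lemma 5, the total weight of the pointers followed is $g(s)$.

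Since $\mathrm{lo}(z)\ge z$, no pointer decreases $z$. The only possible cycles are therefore $\langle1,z\rangle,\langle2,z\rangle,\langle3,z\rangle,\langle4,z\rangle$ for a single $z$. In such a cycle, $(z,z,z,z)$ is a candidate. Whenever this cycle would form, we instead point $\langle4,z\rangle$ to the root with weight $\infty$. The pointers now form a tree for every $s$, and $g(s)$ is the weight of the path from $\langle1,0\rangle$ to the root.

Each pointer is determined by $O(1)$ conditions, each of which holds on an interval of values of $s$. So each pointer changes $O(1)$ times over $J$. Sort the endpoints of all these intervals. Visit the endpoints and the open intervals between them in order, maintaining the tree as a link-cut tree [16]. At each visit, cut all outdated pointers, link their replacements, and query the path weight. This takes $O(N_J)$ operations of $O(\log\frac n\varepsilon)$ amortized time each. The description of $R$ is supplied by Lemma 4. ∎

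If $i=j$, we define $g(s)$ as the supremum of the sizes of chains whose intervals $[a,b]$ all satisfy $(s,a)\to(t,b)$. Section 3 proves the following counterpart of Lemma 6.

**Lemma 7.** *If $i=j$, then $g$ is a step function on $J$ with $O(N_J)$ steps, and it can be computed in $O(N_J\log\frac n\varepsilon)$ time.*

At a common endpoint of two ranges we use either value. For any given $s$, both constructions also yield a witness in $O(\frac n\varepsilon\log\frac n\varepsilon)$ time. The witness is a chain of size $g(s)$ if $g(s)$ is finite, and a single-point interval otherwise. When $i<j$, we read the pairs $(u^*,w^*)$ off the path and find the interval endpoints by one scan of the edges, as in the proof of Lemma 5.

### 2.4 Approximation guarantee

We first verify that, for all $s$,
$$M_\delta(s)\le g(s)\le M_{\delta+5h}(s).\tag{1}$$
The upper bound is the second part of Lemma 1.

For the lower bound, take a $\delta$-chain and replace every interval $[a,b]$ by $[\bar a,\bar b]$. Rounding up preserves order, so the result is a chain. If $i=j$, Lemma 1 gives $(s,\bar a)\to(t,\bar b)$. If $i<j$, choose $y_{i+1}\le\dots\le y_j$ in $[a,b]$ that are matched to $x_{i+1},\dots,x_j$ by a matching of cost at most $\delta$. Applying Lemma 1 to each part of this matching gives
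$$(s,\bar a)\to(x_{i+1},\bar y_{i+1})\to\dots\to(x_j,\bar y_j)\to(t,\bar b).$$
Hence $\bar y_k\in Z_k$ for every $k$, and $(\bar a,\bar y_{i+1},\bar y_j,\bar b)$ is a candidate. This proves (1).

Let $g^+$ be the function $g$ for $\tau$. Let $g^-(s)$ be the function $g$ for the reversed curve, evaluated at $L-\ell-s$. Reset $g^+(L-\ell)=0$ and $g^-(0)=0$, since these references leave no room on the respective side. We merge the two step functions and compute
$$m^*=1+\max_s\bigl(g^+(s)+g^-(s)\bigr).$$
If $m^*<m$, we report that no $(m,\ell,\delta)$-cluster exists.

To see that this answer is correct, suppose that such a cluster exists, with its reference starting at $s$. Shorten the reference to $\tau[s,t]$, and end each other subcurve at a point matched to $\tau(t)$. The subcurves after the reference form a $\delta$-chain, and those before it form a $\delta$-chain in the reversed curve. A side whose value was reset contains no subcurve. By (1), $g^+(s)+g^-(s)\ge m-1$.

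If $m^*\ge m$, take a maximizing $s$ and a witness for each side with a positive value. If all witness intervals have positive length, any $m-1$ of them form an $(m,\ell,\delta+5h)$-cluster with $\tau[s,t]$.

Otherwise, some witness interval is a point $y$, say $y\in[t,L]$ with $t<L$. Then $\tau(y)$ is within distance $\delta+5h$ of every point of $\tau[s,t]$. Choose an interval in $[t,L]$ that contains $y$ and has positive length at most $h$, and divide it into $m-1$ equal parts. Each part is within Fréchet distance $\delta+6h\le(1+\varepsilon)\delta$ of the reference. We report this cluster by giving the reference and the undivided interval.

Adding the costs in Lemmas 3, 4, 6, and 7 over all ranges gives our main result.

**Theorem 8.** *Let $\tau$ be a $c$-packed polygonal curve of $n$ vertices in $\mathbb{R}^d$. For any $m$, $\ell$, $\delta$, and $\varepsilon\in(0,1]$, a deterministic algorithm either reports an $(m,\ell,(1+\varepsilon)\delta)$-cluster or correctly reports that no $(m,\ell,\delta)$-cluster exists. It has the following performance:*

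- *on $c$-packed curves, $O(\frac{cn}\varepsilon\log\frac n\varepsilon)$ time and $O(cn/\varepsilon)$ space;*
- *on arbitrary curves, $O(\frac{n^2}\varepsilon\log\frac n\varepsilon)$ time and $O(n^2/\varepsilon)$ space.*

The value $m^*$ does not depend on $m$. It lies between the maximum cluster sizes for the distances $\delta$ and $(1+\varepsilon)\delta$.

## 3 References inside one edge and proof of Lemma 7

Suppose that $s$ and $t$ both lie on $e_i$. The distance $\|\sigma(s)-\sigma(t)\|$ is then constant over $J$. If it is at most $r$, then $(s,t)\to(t,t)$, and $g=\infty$ on $J$. Otherwise, no $a\in e_i$ with $a\ge t$ satisfies $(s,a)\in F$, so only the edges after $e_i$ matter. For $k>i$, define the intervals
$$A_k=\{y\in e_k:(s,y)\in F\},\qquad B_k=\{y\in e_k:(t,y)\in F\}.$$
Both are empty unless $e_k$ is near $J$ or $J+\ell$.

If some $A_k\cap B_k$ contains a point $y$, then $(s,y)\to(t,y)$ and $g(s)=\infty$. Suppose that this does not happen. List the non-empty intervals $A_k$ and $B_k$ by increasing $k$, and by position for equal $k$.

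Consider an entry $A_k$ that is immediately followed by an entry $B_{k'}$. Let $a'=\max A_k$ and $b'=\min B_{k'}$, so $a'<b'$. We call this pair *good* if $(s,a')\to(t,b')$.

**Counting.** We claim that $g(s)$ is the number of good pairs. The intervals $[a',b']$ of the good pairs form a chain. Conversely, let $[a,b]$ be an interval with $a\ge t$ and $(s,a)\to(t,b)$. The part of the list from an entry containing $a$ to an entry containing $b$ starts with an $A$-entry and ends with a $B$-entry. So it contains a consecutive pair with $a\le a'<b'\le b$. Two applications of Lemma 2 show that this pair is good. Different intervals of a chain have disjoint interiors, so they contain different pairs. This proves the claim.

**Testing a pair.** If $k=k'$, the pair is good by convexity. If $k<k'$, we claim that it is good if and only if $F\cap(e_i\times[x_{k+1},x_{k'}])$ contains a monotone path $\pi$ from height $x_{k+1}$ to height $x_{k'}$. Necessity is clear.

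For sufficiency, first note that $a'<x_{k+1}$. Otherwise $A_{k+1}$ would contain $x_{k+1}$ and would be the entry after $A_k$. Similarly, $x_{k'}<b'$. Join $(s,a')$ to the start of $\pi$, and the end of $\pi$ to $(t,b')$, by straight segments. Both segments lie in $F$ by convexity.

Apart from its endpoints, the resulting path has all its heights in $(a',b')$. At these heights, $F$ misses the lines $x=s$ and $x=t$, because the two entries are consecutive. The path starts on the first line and ends on the second, so it stays between them. The two added segments are therefore monotone, and the pair is good.

This test does not depend on $s$. Both $e_k$ and $e_{k'}$ are near $e_i$, so it is a query of the second type in Lemma 4.

**Sweeping.** For each of the $O(N_J)$ relevant indices $k$, consider four conditions:

- $A_k\ne\emptyset$;
- $B_k\ne\emptyset$;
- $A_k\cap B_k\ne\emptyset$;
- $a\le b$ for some $a\in A_k$ and $b\in B_k$.

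As in Section 2.3, each holds on an interval of values of $s$ that can be computed in $O(1)$ time. We sweep $s$ over $J$ and keep the list in a balanced search tree, placing $A_k$ before $B_k$ exactly when the fourth condition holds. We maintain the number of indices that satisfy the third condition, and the number of consecutive pairs that pass the test. These two numbers determine $g(s)$. Each of the $O(N_J)$ changes affects $O(1)$ consecutive pairs and takes $O(\log\frac n\varepsilon)$ time. ∎

## 4 Reachability and proof of Lemma 4

We first treat a single edge, using a form of the reachability pointers of Alt et al. [1]. We then compose the resulting relations, in the manner of the reachability structures of Alt and Godau [2].

### 4.1 A single edge

Every element of $Z_i\cup Z_{i+1}$ lies on an edge near $e_i$, so these sets can be listed by scanning those edges. Let $Y_i$ consist of $Z_i\cup Z_{i+1}$ and the endpoints of the edges near $e_i$. By Lemma 3, $\sum_i|Y_i|=O(cn/\varepsilon)$.

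For $y\in Y_i$, let $I(y)=\{x\in e_i:(x,y)\in F\}$, and write $I(y)=[\alpha(y),\beta(y)]$ when it is non-empty. Let $y^+$ be the successor of $y$ in $Y_i$, with $L^+=L$. If $I(y)\ne\emptyset$, every edge containing $y$ is near $e_i$. In that case $[y,y^+]$ lies in one edge, and $F\cap(e_i\times[y,y^+])$ is convex.

Call a pair $y\le y'$ in $Y_i$ *traceable* if $I(z)\ne\emptyset$ for all $z\in Y_i\cap[y,y']$, and $\alpha(z)\le\beta(z')$ for all $z\le z'$ in $Y_i\cap[y,y']$. This condition is necessary for a monotone path in $F\cap(e_i\times[y,y'])$ from height $y$ to height $y'$. It is also sufficient. Connect the points
$$\Bigl(\max_{z\in Y_i\cap[y,z']}\alpha(z),\ z'\Bigr),\qquad z'\in Y_i\cap[y,y'],$$
in order. By convexity, this is a monotone path in $F$. We call it the *leftmost path*.

For $y$ with $I(y)\ne\emptyset$, let $K(y)$ be the largest $y'$ such that $(y,y')$ is traceable. A pair nested in a traceable pair is traceable, so $K$ is non-decreasing. We compute it with two advancing pointers and a search tree of the $\alpha$-values between them, in $O(|Y_i|\log\frac n\varepsilon)$ time. The values of $K$ answer the queries of the second type.

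For $u\in Z_i$ and $w\in Z_{i+1}$, we have $\alpha(u)=x_i$ and $\beta(w)=x_{i+1}$. Hence $(u,w)\in R_i$ if and only if $u\le w\le K(u)$. One scan now gives the description of $R_i$.

For $y$ with $I(y)\neq\emptyset$, let $\gamma(y)$ be the largest first coordinate in $F\cap(e_i\times[y,y^+])$. For $w\in Z_i$, we claim that
$$\mathrm{fwd}_i(w)=\max\{\gamma(y):y\in Y_i\cap[w,K(w)]\}.$$
Indeed, a monotone path from $(x_i,w)$ with first coordinates in $e_i$ ends at a height in $[y,y^+]$ for one of these $y$. Conversely, for each such $y$, the leftmost path reaches height $y$. From there, a monotone segment in $F$ leads to a point with first coordinate $\gamma(y)$. So each value of $\mathrm{fwd}_i$ is a range maximum. The values of $\mathrm{bwd}_i$ are computed symmetrically, with both axes reversed.

### 4.2 Composing relations

Call a relation $R$ between two finite ordered sets *uncrossed* if, for all $u\le u'$ and $w\le w'$,
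$$(u,w'),(u',w)\in R\quad\Longrightarrow\quad(u,w),(u',w')\in R.$$
The identity is uncrossed. Each $R_i$ is uncrossed because the paths for $(u,w')$ and $(u',w)$ must meet, and we can exchange their remainders at a common point.

Let $R$ be uncrossed. If $u<u'$ and $\mathrm{lo}(u')<\mathrm{lo}(u)$, then $(u,\mathrm{lo}(u'))\in R$, a contradiction. So $\mathrm{lo}$ is non-decreasing, and likewise $\mathrm{hi}$. Next, suppose that $(u',w)\in R$ and $\mathrm{lo}(u)\le w\le\mathrm{hi}(u)$. Combine $(u',w)$ with $(u,\mathrm{hi}(u))$ if $u\le u'$, and with $(u,\mathrm{lo}(u))$ otherwise. In both cases $(u,w)\in R$. Hence $R(u)=\operatorname{im}R\cap[\mathrm{lo}(u),\mathrm{hi}(u)]$.

The composition of uncrossed relations $R$ and $S$ is uncrossed. To see this, let $u\le u'$ and $w\le w'$, and suppose that $(u,v),(u',v')\in R$ and $(v,w'),(v',w)\in S$. If $v\ge v'$, then $(u,v'),(u',v)\in R$. If $v\le v'$, then $(v,w),(v',w')\in S$. Either way, the composition contains $(u,w)$ and $(u',w')$. Thus every $R_{i,j}$ is uncrossed, which proves the first sentence of Lemma 4.

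We can compose descriptions in linear time. Let $V=\{v\in\operatorname{im}R:S(v)\ne\emptyset\}$. For each $u$ with $R(u)\neq\emptyset$, find the first and last elements $v,v'$ of $V\cap[\mathrm{lo}_R(u),\mathrm{hi}_R(u)]$. If they do not exist, $u$ has no partner in the composition. Otherwise, its smallest and largest partners are $\mathrm{lo}_S(v)$ and $\mathrm{hi}_S(v')$. The image of the composition is
$$\operatorname{im}S\cap\bigcup_{v\in V}[\mathrm{lo}_S(v),\mathrm{hi}_S(v)].$$
All four functions are non-decreasing, so $O(1)$ scans suffice.

Finally, build a balanced binary tree with leaves $R_1,\dots,R_{N-1}$. Each node stores the description of the composition of its leaves. This takes $O(cn/\varepsilon)$ time and space. Any $R_{i,j}$ with $i<j$ is the composition of $O(\log n)$ stored relations, which answers a query of the first type in $O(\frac c\varepsilon\log n)$ time. ∎

## 5 Lower bounds

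We use two known reductions, both valid unless SETH fails and for every $\eta>0$. Buchin et al. [6] showed that $O(n^{2-\eta})$ time does not suffice to distinguish $d_F\le1$ from $d_F\ge3$ for curves in $\mathbb{R}$. Bringmann [3] showed that $O((cn)^{1-\eta})$ time does not suffice to distinguish $d_F\le1$ from $d_F>1.001$ for $c$-packed curves in $\mathbb{R}^2$. His bound holds even when $c$ is restricted to be approximately $n^\gamma$, for any fixed $\gamma\in(0,1)$.

That such bounds transfer to clustering was noted in [11, 13]. Appendix B gives a version of the reduction that preserves both the gap and the packedness.

**Theorem 9.** *Assume SETH and let $\eta>0$. The following hold already for $m=2$.*

- *For any fixed $\kappa<3$, there is no $\kappa$-approximation algorithm for arbitrary curves in $\mathbb{R}^2$ that runs in $O(n^{2-\eta})$ time.*
- *There is no $1.001$-approximation algorithm for $c$-packed curves in $\mathbb{R}^3$ that runs in $O((cn)^{1-\eta})$ time.*

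## 6 Conclusion

Allowing a factor $1+\varepsilon$ in the distance lowers the complexity of the subtrajectory cluster problem from cubic to near-quadratic, and to $O(cn\log n)$ on $c$-packed curves for fixed $\varepsilon$. Both exponents are optimal under SETH. We have not shown that the factor $1/\varepsilon$ is necessary, and the best dependence on $\varepsilon$ remains open. It also remains open whether some constant ratio is achievable in strongly subquadratic time.

## A Proof of Lemma 3

The counting follows the charging argument of Driemel et al. [9].

Take a ball of radius $O(\delta)$. If it contains $\sigma(y)$ for a grid point $y$, then $\tau$ maps a grid step incident to $y$ into the ball enlarged by $2h$. Each step has length $h$ and is used at most twice. So there are $O(c\delta/h)=O(c/\varepsilon)$ such grid points. In particular, $|Z_i|=O(c/\varepsilon)$.

The *size* of a piece is the smallest number $2^k\delta$, with $k\ge0$ an integer, that is at least its length. We claim that, for $\lambda=2^k\delta$, a ball of radius $O(\lambda)$ meets the images of $O(c/\varepsilon)$ pieces of size at least $\lambda$. Note that the pieces of each of the three kinds have disjoint interiors.

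Suppose that $k=0$. Each such piece is within parameter distance $h$ of a grid point whose image lies in the ball enlarged by $h$. The endpoints of all pieces lie in $\Gamma\cup(\Gamma-\ell)\cup(\Gamma+\ell)$, so each grid point is within distance $h$ of $O(1)$ pieces. The claim follows from the previous count.

Suppose that $k\ge1$. Each such piece contains an interval of length $\lambda/2$ that $\tau$ maps into a concentric ball of radius $O(\lambda)$. So there are $O(c)$ such pieces.

To list the near pairs, use nested grids of half-open cubes with side lengths $2^k\delta$. A piece $I$ *owns* the $O(1)$ cubes whose side equals its size and which meet the bounding box of $\sigma(I)$ enlarged by $r$. There are $O(n)$ owned cubes. The *parent* of an owned cube is the smallest owned cube that strictly contains it, if there is one. A compressed quadtree gives all parents in $O(n\log n)$ time [14].

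For an owned cube $Q$, let $\mathcal L(Q)$ be the set of pieces whose sizes are at least the side of $Q$ and whose images meet $Q$. By the claim, $|\mathcal L(Q)|=O(c/\varepsilon)$. A piece in $\mathcal L(Q)$ owns the cube of its own size that contains $Q$. So it either owns $Q$ or belongs to the set of the parent of $Q$. Filtering from parents to children computes all these sets in $O(cn/\varepsilon)$ time.

If $I$ and $I'$ are near and the size of $I$ is at most that of $I'$, then $I'\in\mathcal L(Q)$ for some cube $Q$ owned by $I$. This leaves $O(c/\varepsilon)$ pieces to test for each $I$. ∎

## B Proof of Theorem 9

Let $P$ and $Q$ be curves in $\mathbb{R}^d$. Let $\Lambda\ge10$ bound their lengths and the distance from the end of $P$ to the start of $Q$. Set $D=10\Lambda$ and $\ell=2D$.

Add a new coordinate, the *altitude*. The curve $\hat P$ climbs vertically from altitude $-D$ to $0$, follows $P$ at altitude $0$, and climbs vertically to altitude $D$. Define $\hat Q$ likewise. Let $\tau$ consist of $\hat P$, a *return edge* to the start of $\hat Q$, and $\hat Q$. We added five edges, so $\tau$ is $(2c+10)$-packed if $P$ and $Q$ are $c$-packed.

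If $d_F(P,Q)\le1$, then $\hat P$ and $\hat Q$ form a $(2,\ell,1)$-cluster.

Conversely, suppose that $\tau$ has a $(2,\ell,\kappa)$-cluster with $\kappa\le3$. The altitude decreases only on the return edge. If one of the two subcurves descends from altitude $z+4$ to $z-4$, the other descends from at least $z+1$ to at most $z-1$. Both would then contain the part of the return edge between altitudes $z+1$ and $z-1$, which is impossible. So each subcurve descends by less than 8, and has length less than 9 on the return edge.

The reference therefore covers all but at most $\Lambda+9$ of the length of $\hat P$ or $\hat Q$. In particular, it climbs from altitude $-D/2$ to $D/2$ on that curve. The part of the other subcurve matched to this climb starts within 3 of altitude $-D/2$ and ends within 3 of altitude $D/2$. As the subcurves do not overlap, this part lies on the other one of $\hat P$ and $\hat Q$.

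Dropping the altitude turns these two parts into traversals of $P$ and $Q$ and does not increase distances. Hence $d_F(P,Q)\le\kappa$. Applying this construction to the instances of [6] and [3] gives the two statements. ∎
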